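\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\cp}{\mathbb{C}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ok}{\mathcal{O}_K}
\newcommand{\ocp}{\mathcal{O}_{\cp}}
\newcommand{\gk}{G_K}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\wtil}[1]{\widetilde{#1}}

\begin{document}

\title{A short proof of the $p$-adic monodromy theorem\\
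for arbitrary residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a complete discrete valuation field $K$ of mixed characteristic $(0,p)$, whose residue field may have an infinite $p$-basis. Shun Ohkubo proved that the de Rham representations of its absolute Galois group are potentially semi-stable. We deduce this theorem from the classical case of a perfect residue field by Taylor's formula. The key observation is that the matrices of the connection attached to a de Rham representation tend to zero along the $p$-basis. They therefore become integral once finitely many $p$-power roots are adjoined to $K$.
\end{abstract}

\tableofcontents

\section*{Introduction}
Fix a prime $p$. Throughout, $K$ is a complete discrete valuation field of characteristic $0$ whose residue field $k_K$ has characteristic $p$, and $\gk$ is its absolute Galois group. For perfect $k_K$, Jean-Marc Fontaine conjectured that every de Rham representation of $\gk$ is potentially semi-stable. Laurent Berger proved this (\cite[Th\'eor\`eme~0.7]{Ber}) by reducing it to the theorem of Andr\'e, Kedlaya and Mebkhout on $p$-adic differential equations, and Pierre Colmez found another proof (\cite{Col}).

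When $k_K$ has a finite $p$-basis, the foundations are due to Olivier Brinon (\cite{Bri}) and the monodromy theorem to Kazuma Morita (\cite[Corollary~1.2]{Mor}). Morita reduces it to Berger's theorem through the Sen theory of \cite{AB}, which requires finitely many variables. Shun Ohkubo settled the general case (\cite{Ohk}) by extending Colmez' method. The result has since been used to prove monodromy theorems for local systems on rigid spaces (\cite{Shi}, \cite{DMY}; see \cite{Du} for another approach to these). For arbitrary $k_K$, we know of no earlier proof other than Ohkubo's.

In this paper, we deduce Ohkubo's theorem directly from the statement of Berger's. The other inputs are classical facts on Cohen rings and on Fontaine's rings for a perfect residue field. No result of \cite{Bri}, \cite{Mor} or \cite{Ohk} is used. We do not reprove the perfect residue field case, and the earlier proofs rest on it as well: \cite{Mor} quotes it, and \cite{Ohk} quotes Propositions~0.3 and~0.6 of \cite{Col}, from which Colmez derives it.

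\subsection*{Statement of Main Theorem}
The field $k_K$ is arbitrary. De Rham and semi-stable representations are defined as in \cite{Ohk}; the definitions are recalled in \S~\ref{subsec:def}. Semi-stability over a field $L$ refers to a Cohen subring $\oo_{L_0}\subset\oo_L$. We prove the theorem in the strong form of \cite[\S~6]{Ohk}, where one extension $L$ serves for all Cohen subrings.

\begin{mthm}[Ohkubo]
Every de Rham representation $V$ of $\gk$ admits a finite extension $L/K$ with the following property: $V|_L$ is semi-stable with respect to each Cohen subring of $\oo_L$.
\end{mthm}

\subsection*{Strategy of proof}
We begin with the proof in \cite{Ohk}. It attaches a $(\varphi,\gk)$-module to $V$ by Colmez' Dieudonn\'e-Manin theorem. A generalization of Sen's theorem makes the Galois action on this module unipotent over a finite extension, and Epp's theorem on the elimination of wild ramification provides a horizontal uniformizer. The resulting cocycle is trivialized by a d\'evissage, which combines a Poincar\'e lemma with Colmez' theorem of type $H^1_g=H^1_{\st}$.

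We need none of these steps. Let $\{t_j\}_{j\in J}$ lift a $p$-basis of $k_K$, and let $K^{\pf}$ be the completion of the field generated over $K$ by compatible $p$-power roots of all $t_j$. A matrix $P$ of de Rham periods of $V$ is a power series in the variables $w_j=\log(t_j/[\wtil{t}_j])$ with coefficients in the classical field $\B_{\dr}$. It satisfies differential equations
\[
\partial_jP=PA_j,\qquad \partial_j=\partial/\partial w_j,\quad A_j\in M_r(K).
\]
Its constant term $P(0)$ is a matrix of periods of $V|_{K^{\pf}}$. The proof consists of three observations.
\begin{enumerate}
\item[(i)] By Berger's theorem and Krasner's lemma, we may assume that $V|_{K^{\pf}}$ is semi-stable. This takes care of $P(0)$.
\item[(ii)] The families $\{A_j\}$ and $\{\partial_j\pi\}$, where $\pi$ is a uniformizer, tend to zero. Replacing $t_j$ by $t_j^{1/p}$ multiplies $\partial_j$ by $p$. Hence both families become integral over a \emph{finite} extension, however large $J$ is.
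\item[(iii)] By Taylor's formula, $P(0)^{-1}P$ and $\pi$ are then divided power series in $w$ with integral coefficients. A power of Frobenius maps such series into the crystalline period ring of any Cohen subring, once the powers of $\pi$ have been split off by linear algebra.
\end{enumerate}

The closest earlier argument is Morita's. The reduction to $K^{\pf}$, the Taylor series in the variables $w_j$ and the use of Frobenius to make them converge all appear in \cite[\S~4]{Mor}. The description of period rings by power series is due to Brinon and, for infinite $J$, to Ohkubo; Lemma~\ref{lem:dr} adapts their lifting argument. A factorization into a part controlled by $K^{\pf}$ and a solution of a differential equation occurs, for unipotent matrices, in \cite[\S~6]{Ohk}. The decay in (ii) reflects Osamu Hyodo's description of the continuous differentials of $K$ (\cite[\S~4]{Hyo}), and extracting roots is analogous to shrinking a disc in \cite{Shi}. Removing the dependence on a lift by means of Frobenius is Dwork's trick (cf.\ \cite{BO}). What we add is the use of (ii) to treat infinitely many variables, and the criterion of Proposition~\ref{prop:crit}, which turns integrality into semi-stability without Sen theory or Epp's theorem.

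\subsection*{Structure of paper}
The results that we quote are collected in \S~\ref{sec:pre}. In \S~\ref{sec:rings}, we introduce two rings of power series $\cS\subset\cB$, a map from the de Rham period ring to $\cB$, and a map from $\cS$ to the semi-stable period ring. In \S~\ref{sec:inv}, we compute the Galois invariants of $\cB$. Main Theorem is proved in \S~\ref{sec:main}, and \S~\ref{sec:app} records a by-product of the proof.

\section*{Convention}
We write $\ok$ for the valuation ring of $K$, $\pi$ for a uniformizer and $e$ for the absolute ramification index. All extensions of $K$ are taken inside the completion $\cp$ of a fixed algebraic closure. We have $\cp^{\gk}=K$ by \cite{Ax}. The restriction of a representation $V$ to $G_L$ is written $V|_L$. Complete modules are understood to be separated.

A family in a topological abelian group is \emph{null} if each neighborhood of $0$ contains all but finitely many of its members. For a finitely supported multi-index $\nu\in\n^{\oplus J}$, we put $|\nu|=\sum\nu_j$, $\nu!=\prod\nu_j!$ and $y^{\nu}=\prod y_j^{\nu_j}$. Divided powers are written $y^{[n]}$, and $y^{[\nu]}=\prod y_j^{[\nu_j]}$.

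Let $V$ be a $p$-adic representation of a group $G$, given in some basis by $\rho:G\to GL_r(\qp)$, and let $B$ be a commutative $\qp$-algebra on which $G$ acts. A \emph{period matrix} of $V$ over $B$ is a matrix $P\in GL_r(B)$ such that
\[
g(P)=\rho(g)^{-1}P\qquad(g\in G).
\]
Equivalently, the columns of $P$ are $G$-invariant and form a $B$-basis of $B\otimes_{\qp}V$. They then form a $B^G$-basis of $(B\otimes_{\qp}V)^G$, so $P$ is unique up to right multiplication by $GL_r(B^G)$. We call $V$ \emph{$B$-admissible} if it has a period matrix over $B$. When $B^G$ is a field, as it is for the usual period rings, this just means that Fontaine's comparison map is bijective. An equivariant homomorphism of $\qp$-algebras sends period matrices to period matrices.

\section{Preliminaries}\label{sec:pre}

\subsection{Cohen ring}\label{subsec:cohen}
A \emph{frame} of $K$ is a family $\{t_j\}_{j\in J}$ in $\ok$ lifting a $p$-basis of $k_K$, together with a compatible system of roots $t_j^{p^{-n}}$ for each $j$. We fix a frame.

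A \emph{Cohen subring} $\oo_{K_0}\subset\ok$ is a complete discrete valuation ring with uniformizer $p$ and residue field $k_K$. Its fraction field is written $K_0$. We have $\ok=\bigoplus_{0\le i<e}\pi^i\oo_{K_0}$. There is a Cohen subring which contains all $t_j$, and it is $p$-adically formally \'etale over $\Z[T_j]_{j\in J}$ via $T_j\mapsto t_j$ (\cite[Chapitre~IX, \S~2]{Bou}, \cite[Chapitre~0, \S\S~19--21]{EGA}). In particular, this subring has the following \emph{lifting property}. Let $D$ be a $p$-adically complete ring, $D\to\ocp$ a surjection with nilpotent kernel, and $\tau_j\in D$ a lift of $t_j$ for each $j$. Then the inclusion $\oo_{K_0}\subset\ocp$ lifts uniquely to a ring homomorphism $\oo_{K_0}\to D$ with $t_j\mapsto\tau_j$.

\subsection{Perfection}\label{subsec:pf}
For $\bm{m}\in\n^{\oplus J}$, put $K_{\bm{m}}=K(t_j^{p^{-m_j}}:j\in J)$. This extension of $K$ and its residue extension both have degree $p^{|\bm{m}|}$. Thus $\pi$ is a uniformizer of $K_{\bm{m}}$, and the elements $t_j^{p^{-m_j}}$, with their chosen roots, form a frame of $K_{\bm{m}}$. The \emph{perfection} $K^{\pf}$ is the completion of $\bigcup_{\bm{m}}K_{\bm{m}}$. It has uniformizer $\pi$ and a perfect residue field, and it is also the perfection of each $K_{\bm{m}}$. We put
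\[
F=K^{\pf},\qquad W=W(k_F),\qquad\text{so that}\qquad\oo_F=\bigoplus_{0\le i<e}\pi^iW.
\]

Fix a compatible system of primitive roots of unity $\zeta_{p^n}$, and define a continuous map $c=(c_j)_{j\in J}:\gk\to\zp^J$ by
\[
g(t_j^{p^{-n}})=\zeta_{p^n}^{c_j(g)}\,t_j^{p^{-n}}.
\]
We identify $G_F$ with the closed subgroup $c^{-1}(0)$ of $\gk$. Since $[K_{\bm{m}}:K]=p^{|\bm{m}|}$, the group $\gk$ maps onto $\prod_j\Z/p^{m_j}$ for every $\bm{m}$. By compactness, $c$ is surjective.

\begin{lem}\label{lem:krasner}
Every finite extension $E/F$ is the perfection of a finite extension $L/K$ with respect to a suitable frame of $L$.
\end{lem}
\begin{proof}
Since $k_F$ is perfect, it suffices to treat unramified extensions and totally ramified extensions. Then $E=F(\alpha)$, where $\alpha$ is a root of a monic polynomial $f\in\oo_F[X]$ which is either irreducible and separable modulo $\pi$, or Eisenstein. By Krasner's lemma, we may choose $f$ with coefficients in some $K_{\bm{m}}$. It has the same property over $K_{\bm{m}}$, so the residue field of $L=K_{\bm{m}}(\alpha)$ is separable over that of $K_{\bm{m}}$. Hence the frame of $K_{\bm{m}}$ is a frame of $L$, and $L^{\pf}=F(\alpha)$.
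\end{proof}

\subsection{The perfect residue field case}\label{subsec:classical}
Let $\A_{\inf}=W(\varprojlim_{a\mapsto a^p}\ocp/p)$, and let $\A_{\inf}\subset\A_{\cris}\subset\B_{\dr}^+$ and $\theta:\B_{\dr}^+\to\cp$ be Fontaine's classical rings and map for the field $F$. They depend only on $\cp$, so the whole group $\gk$ acts on them. Let $\varepsilon$, $\wtil{t}_j$ and $\wtil{p}$ be the elements of $\varprojlim\ocp/p$ given by the $\zeta_{p^n}$, by the $t_j^{p^{-n}}$ and by a compatible system of roots of $p$. Put
\[
t=\log[\varepsilon],\qquad x=\log([\wtil{p}]/p),
\]
\[
\B_{\dr}=\B_{\dr}^+[1/t],\qquad\B_{\cris}=\A_{\cris}[1/p,1/t],\qquad\B_{\st}=\B_{\cris}[x].
\]
We have $g(t)=\chi(g)t$ and $g(x)=x+b(g)t$, where $\chi$ is the cyclotomic character and $g(\wtil{p})=\varepsilon^{b(g)}\wtil{p}$. We use the following standard facts (\cite[\S\S~1--4]{Fon}).
\begin{enumerate}
\item[(P1)] The ring $\B_{\dr}^+$ is a complete discrete valuation ring with uniformizer $t$ and residue map $\theta$. It is topologized as the inverse limit of the $\qp$-Banach algebras $\B_{\dr}^+/t^n$, whose unit balls are the images of $\A_{\inf}$. Multiplication by $t$ is a homeomorphism of $\B_{\dr}^+$ onto $t\B_{\dr}^+$.
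\item[(P2)] The ring $\A_{\cris}$ is $p$-adically complete and has bounded image in each $\B_{\dr}^+/t^n$. Its ideal $\ker\theta$ has divided powers, and $t^{p-1}\in p\A_{\cris}$. Its Frobenius $\varphi$ commutes with $\gk$, and $\varphi(t)=pt$.
\item[(P3)] The field $\B_{\dr}^{G_F}$ lies in $\B_{\dr}^+$, and $\theta$ maps it homeomorphically onto $F$. We use this to regard $F$ as a subfield of $\B_{\dr}^+$. Then $W\subset\A_{\inf}$.
\item[(P4)] The elements $\pi^ix^n\in\B_{\dr}$, for $0\le i<e$ and $n\in\n$, are linearly independent over $\B_{\cris}$.
\end{enumerate}
Note that the copy of $K$ inside $F\subset\B_{\dr}^+$ is in general not fixed by $\gk$.

It follows from (P2) that $t^{[n]}\to0$ $p$-adically in $\A_{\cris}$. Indeed, put $q=\lfloor n/(p-1)\rfloor$. Since $t^{p-1}/p$ lies in $\ker\theta$, we have $t^n\in p^qq!\,\A_{\cris}$. As $v_p(n!)\le q$, we get $t^{[n]}\in q!\,\A_{\cris}$.

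\begin{thm}[{\cite[Th\'eor\`eme~0.7]{Ber}}]\label{thm:berger}
If a $p$-adic representation $V$ of $G_F$ is $\B_{\dr}$-admissible, then $V|_E$ is $\B_{\st}$-admissible for some finite extension $E/F$.
\end{thm}

\section{Construction of rings of $p$-adic periods}\label{sec:rings}

\subsection{De Rham and semi-stable representations}\label{subsec:def}
We recall the definitions from \cite[\S\S~3--4]{Ohk}. Extend $\theta$ linearly to a map $\ok\otimes_{\Z}\A_{\inf}\to\ocp$, and let $\A_{\inf,\cp/K}$ be the $(p,\ker\theta)$-adic completion of its source. Put
\[
\B_{\dr,\cp/K}=\Bigl(\varprojlim_n\A_{\inf,\cp/K}[1/p]/(\ker\theta)^n\Bigr)[1/t].
\]
For a Cohen subring $\oo_{K_0}$, let $\A_{\cris,\cp/K_0}$ be the $p$-adic completion of the divided power envelope of $\oo_{K_0}\otimes_{\Z}\A_{\inf}$ along $\ker\theta$, formed compatibly with the divided powers on $(p)$. It is an $\A_{\cris}$-algebra. Put
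\[
\B_{\cris,\cp/K_0}=\A_{\cris,\cp/K_0}[1/p,1/t],\qquad\B_{\st,\cp/K_0}=\B_{\cris,\cp/K_0}[\mathrm{x}],
\]
where $\mathrm{x}$ is a variable with $g(\mathrm{x})=\mathrm{x}+b(g)t$. A $p$-adic representation of $\gk$ is \emph{de Rham} if it is $\B_{\dr,\cp/K}$-admissible. It is \emph{semi-stable} (resp.\ \emph{crystalline}) with respect to $\oo_{K_0}$ if it is $\B_{\st,\cp/K_0}$-admissible (resp.\ $\B_{\cris,\cp/K_0}$-admissible).

We do not need the structure of these rings. A map out of $\B_{\dr,\cp/K}$ and a map into $\B_{\st,\cp/K_0}$ will be enough.

\subsection{Rings of Taylor series}\label{subsec:taylor}
Let $R$ be one of $W$, $\oo_F$, $F$, $\A_{\cris}$ with the $p$-adic topology, or $\B_{\dr}^+$ with the topology of (P1). Take variables $w=\{w_j\}_{j\in J}$ and put
\[
R\{w\}=\Bigl\{f=\sum_{\nu\in\n^{\oplus J}}a_{\nu}w^{[\nu]}\ \Bigm|\ a_{\nu}\in R,\ \{a_{\nu}\}_{|\nu|=d}\text{ is null for every }d\Bigr\}.
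\]
There is no condition as $d\to\infty$. For the topology of uniform convergence of the coefficients in each degree, $R\{w\}$ is a complete topological ring in which the finite sums are dense. We write $f(0)=a_0$ and $\partial_j=\partial/\partial w_j$, so that
\begin{equation}\label{eq:taylor}
f=\sum_{\nu}(\partial^{\nu}f)(0)\,w^{[\nu]}.
\end{equation}
A square matrix over $R\{w\}$ whose constant term is the identity is invertible, by the geometric series.

Let $R$ be $\A_{\cris}$ or $\B_{\dr}^+$. We let $g\in\gk$ act on finite sums through its action on $R$ and the translations
\[
g(w_j)=w_j-c_j(g)t.
\]
This is a group action because $c(gh)=c(g)+\chi(g)c(h)$. Explicitly,
\begin{equation}\label{eq:action}
g(f)=\sum_{\nu}\Bigl(\sum_{\mu}g(a_{\nu+\mu})\,c(g)^{\mu}\,\frac{(-t)^{|\mu|}}{\mu!}\Bigr)w^{[\nu]}.
\end{equation}
Here $t^{|\mu|}/\mu!$ is an integer multiple of $t^{[|\mu|]}$, and any neighborhood of $0$ in $R$ contains $t^{[n]}R$ for all large $n$. So, to a given precision, the coefficients of $g(f)$ in one degree depend only on the coefficients of $f$ in finitely many degrees, and they do so continuously. Therefore $g$ extends to a continuous ring automorphism of $R\{w\}$, still given by (\ref{eq:action}). The action commutes with each $\partial_j$, and $G_F$ acts on the coefficients only.

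We define $\gk$-stable rings
\[
\cB^+=\B_{\dr}^+\{w\},\quad\cB=\cB^+[1/t],\qquad\cA=\A_{\cris}\{w\},\quad\cS=\cA[1/p,1/t][x]\subset\cB.
\]
By (P4), applied to each coefficient, $x$ is transcendental over $\cA[1/p,1/t]$, and the subring of $\cB$ generated by $F$ and $\cS$ is
\begin{equation}\label{eq:free}
F\cS=\bigoplus_{0\le i<e}\pi^i\cS.
\end{equation}

\subsection{The map from $\B_{\dr,\cp/K}$}
For $f\in\cB^+$, put $\theta(f)=\theta(f(0))$. In this subsection, $\oo_{K_0}$ is the Cohen subring containing the $t_j$.

\begin{lem}\label{lem:dr}
\begin{enumerate}
\item[(i)] There is a ring homomorphism $\sigma:K\to(\cB^+)^{\gk}$ with $\theta\circ\sigma=\mathrm{id}$, such that $\theta(\partial_j\sigma(a))\in\ocp$ for all $a\in\oo_{K_0}$ and $j\in J$.
\item[(ii)] There is a $\gk$-equivariant homomorphism of $\B_{\dr}$-algebras $\B_{\dr,\cp/K}\to\cB$.
\end{enumerate}
\end{lem}
\begin{proof}
For $n\ge1$, let $\Fil^n\subset\cB^+$ be the $\gk$-stable ideal of series with $a_{\nu}\in t^{n-|\nu|}\B_{\dr}^+$ whenever $|\nu|<n$, and put $\cB_n=\cB^+/\Fil^n$. Then $\cB^+=\varprojlim\cB_n$, and the $n$-th power of the kernel of $\theta:\cB_n\to\cp$ is zero. The supremum over $|\nu|<n$ of the norms of the $a_{\nu}$ in $\B_{\dr}^+/t^{n-|\nu|}$ makes $\cB_n$ a normed $\qp$-algebra. The image $\cA_n$ of $\cA$ in $\cB_n$ is bounded by (P2). Hence any finitely generated $\cA$-submodule of $\cB_n$ is $p$-adically separated. Being a quotient of a finite power of the $p$-adically complete ring $\cA$, it is $p$-adically complete.

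(i) The element $\tau_j=[\wtil{t}_j]\exp(w_j)$ of $\cA$ lifts $t_j$. It is $\gk$-invariant, since $g[\wtil{t}_j]=\exp(c_j(g)t)[\wtil{t}_j]$. By the lifting property for $\cA_n\to\ocp$, the inclusion of $\oo_{K_0}$ has a unique lift $\oo_{K_0}\to\cA_n$ with $t_j\mapsto\tau_j$. As $K/K_0$ is finite and separable, this extends uniquely to a lift $\sigma_n:K\to\cB_n$ of the inclusion $K\subset\cp$. By uniqueness, the $\sigma_n$ are compatible and take $\gk$-invariant values. Let $\sigma$ be their limit. The last assertion holds because $\sigma_2(\oo_{K_0})\subset\cA_2$.

(ii) The ring $D_n=\cA_n[\sigma_n(\pi)]$ is a finitely generated $\cA$-module, hence $p$-adically complete. The map $\ok\otimes_{\Z}\A_{\inf}\to D_n$ given by $a\otimes y\mapsto\sigma_n(a)y$ commutes with $\gk$ and $\theta$. It thus sends $(p,\ker\theta)^{m+n}$ into $p^mD_n$, and extends to $\A_{\inf,\cp/K}\to D_n$. The extension still commutes with $\gk$ and $\theta$, so it kills $(\ker\theta)^n$, and even the $p$-adic closure of this ideal. It remains to invert $p$, pass to the limit over $n$, and invert $t$.
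\end{proof}

\subsection{The map to $\B_{\st,\cp/K_0}$}
In this subsection, $\oo_{K_0}$ is any Cohen subring. It need not contain the $t_j$.

\begin{lem}\label{lem:st}
There is a $\gk$-equivariant homomorphism of $\qp$-algebras $\Phi:\cS\to\B_{\st,\cp/K_0}$.
\end{lem}
\begin{proof}
The kernel $I=(p,\ker\theta)$ of $\A_{\cris,\cp/K_0}\to\ocp/p$ has divided powers. So the $p$-adically convergent series $\log z=\sum_{n\ge1}(-1)^{n-1}(n-1)!\,(z-1)^{[n]}$ defines a group homomorphism $1+I\to I$. Choose $N$ with $p^N\ge e$, and choose $s_j\in\oo_{K_0}$ with $s_j\equiv t_j\bmod\pi$. Then $(s_j/t_j)^{p^N}\equiv1\bmod p$, and we may put
\[
y_j=\log\bigl((s_j\otimes[\wtil{t}_j]^{-1})^{p^N}\bigr)\in I.
\]
We have $g(y_j)=y_j-p^Nc_j(g)t$. Define $\Phi:\cA\to\A_{\cris,\cp/K_0}$ by
\[
\Phi\Bigl(\sum_{\nu}a_{\nu}w^{[\nu]}\Bigr)=\sum_{\nu}\varphi^{N+1}(a_{\nu})\,p^{|\nu|}\,y^{[\nu]}.
\]
The $a_{\nu}$ are null in each degree and $p^{|\nu|}$ tends to $0$ with the degree, so the sum converges $p$-adically and $\Phi$ is continuous. On finite sums, $\Phi$ is the $\varphi^{N+1}$-semi-linear divided power homomorphism with $w_j\mapsto py_j$. It is equivariant there, because
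\[
\Phi(g(w_j))=py_j-p^{N+1}c_j(g)t=g(\Phi(w_j)).
\]
By continuity, $\Phi$ is an equivariant ring homomorphism on $\cA$. Since $\Phi(t)=p^{N+1}t$, it extends to $\cA[1/p,1/t]$, and then equivariantly to $\cS$ by $\Phi(x)=p^{N+1}\mathrm{x}$.
\end{proof}

\section{Calculation of $H^0$ and derivations}\label{sec:inv}

\begin{lem}\label{lem:inv}
We have $\cB^{G_F}=F\{w\}$ and $\cB^{\gk}=\sigma(K)$. Moreover, $\sigma(a)(0)=a$ for $a\in K$.
\end{lem}
\begin{proof}
An element $f=\sum a_{\nu}w^{[\nu]}$ of $\cB$ is fixed by $G_F$ if and only if all $a_{\nu}$ lie in $F$. In that case, choose $n$ with $t^nf\in\cB^+$. The $t^na_{\nu}$ are null in each degree, so the $a_{\nu}$ are null in $F$ in each degree by (P1) and (P3). This proves the first equality. In particular $\sigma(a)(0)\in F$, and applying $\theta$ gives $\sigma(a)(0)=a$.

Let $f\in\cB^{\gk}\subset F\{w\}$. Then $\theta(f)\in\cp^{\gk}=K$. After subtracting $\sigma(\theta(f))$, we may assume $f(0)=0$, and we must show $f=0$. Otherwise, let $d\ge1$ be the lowest degree occurring in $f$, and put
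\[
h(z)=\sum_{|\mu|=d}a_{\mu}z^{\mu}/\mu!\in F\qquad(z\in\zp^J).
\]
By (\ref{eq:action}), the equation $g(f)(0)=0$ gives
\[
(-t)^d\,g\bigl(h(c(g))\bigr)\equiv0\mod t^{d+1}\B_{\dr}^+.
\]
Thus $h(c(g))\in F\cap t\B_{\dr}^+=0$ for all $g\in\gk$. Since $c$ is surjective, $h$ vanishes on $\zp^J$. For each finite subset $S\subset J$, the restriction of $h$ to $\zp^S$ is then a polynomial which vanishes identically. Hence $a_{\mu}=0$ whenever $|\mu|=d$, a contradiction.
\end{proof}

Since $\partial_j$ commutes with $\gk$, it preserves $\sigma(K)$. We define a derivation $\partial_j$ of $K$ by $\sigma(\partial_ja)=\partial_j\sigma(a)$. By (\ref{eq:taylor}), $\sigma$ is the Taylor expansion:
\begin{equation}\label{eq:sigma}
\sigma(a)=\sum_{\nu}(\partial^{\nu}a)\,w^{[\nu]}\in F\{w\}\qquad(a\in K).
\end{equation}

\begin{lem}\label{lem:der}
The family $\{\partial_j\pi\}_{j\in J}$ is null. If it lies in $\ok$, then $\ok$ is stable under all $\partial_j$, and $\sigma(\ok)\subset\oo_F\{w\}$.
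\end{lem}
\begin{proof}
The $\partial_j\pi$ are the coefficients of degree one of $\sigma(\pi)$, so they are null. Let $\oo_{K_0}$ be the Cohen subring containing the $t_j$. Lemma~\ref{lem:dr}~(i) gives $\partial_j\oo_{K_0}\subset K\cap\ocp=\ok$. The second assertion now follows from $\ok=\oo_{K_0}[\pi]$, the Leibniz rule and (\ref{eq:sigma}).
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}
In the notation of \S~\ref{subsec:def}, we have to prove the following.

\begin{mthm}
If $V$ is a $\B_{\dr,\cp/K}$-admissible $p$-adic representation of $\gk$, then for a suitable finite extension $L/K$ and all Cohen subrings $\oo_{L_0}\subset\oo_L$, the representation $V|_L$ is $\B_{\st,\cp/L_0}$-admissible.
\end{mthm}

We first establish a criterion for semi-stability. Let $V$ be a $p$-adic representation of $\gk$ with a period matrix $P\in GL_r(\cB)$. Every de Rham representation has one, by Lemma~\ref{lem:dr}~(ii). The map $f\mapsto f(0)$ is $G_F$-equivariant, so $P(0)$ is a period matrix of $V|_F$ over $\B_{\dr}$. The matrices $P^{-1}\partial_jP$ are $\gk$-invariant. By Lemma~\ref{lem:inv}, we can define the \emph{connection matrices} $A_j\in M_r(K)$ of $P$ by
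\[
\partial_jP=P\,\sigma(A_j).
\]

\begin{lem}\label{lem:conn}
The family $\{A_j\}_{j\in J}$ is null. If $A_j\in M_r(\ok)$ and $\partial_j\pi\in\ok$ for all $j$, then $P(0)^{-1}P\in GL_r(\oo_F\{w\})$.
\end{lem}
\begin{proof}
The matrix $Y=P(0)^{-1}P$ is $G_F$-invariant, so its entries lie in $F\{w\}$ by Lemma~\ref{lem:inv}. For $X\in M_r(K)$, put $\nabla_jX=\partial_jX+A_jX$. Then $\partial_j(P\sigma(X))=P\sigma(\nabla_jX)$, and (\ref{eq:taylor}) gives
\[
Y=\sum_{\nu}\nabla^{\nu}(1)\,w^{[\nu]}=1+\sum_jA_jw_j+\dotsb.
\]
In particular, $\{A_j\}$ is null. Under the integrality assumption, each $\nabla_j$ preserves $M_r(\ok)$ by Lemma~\ref{lem:der}. So $Y$ has entries in $\oo_F\{w\}$, and it is invertible over this ring because $Y(0)=1$.
\end{proof}

\begin{prop}\label{prop:crit}
Assume the following:
\begin{enumerate}
\item[(a)] $V|_F$ is $\B_{\st}$-admissible;
\item[(b)] $A_j\in M_r(\ok)$ and $\partial_j\pi\in\ok$ for all $j\in J$.
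\end{enumerate}
Then $V$ is $\B_{\st,\cp/K_0}$-admissible for every Cohen subring $\oo_{K_0}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:st}, it suffices to find a period matrix of $V$ over $\cS$.

The ring $F\cS$ contains $\B_{\st}$ and $\oo_F\{w\}=\bigoplus_{0\le i<e}\pi^iW\{w\}$, since $W\{w\}\subset\cA$. By (a) and the uniqueness of period matrices of $V|_F$ over $\B_{\dr}$, we have $P(0)\in GL_r(\B_{\st})\,GL_r(F)$. With Lemma~\ref{lem:conn}, this gives
\[
P\in GL_r(F\cS).
\]

By Lemma~\ref{lem:der}, we have $\sigma(\ok)\subset\oo_F\{w\}$, and so $\sigma(K)\subset F\cS$. Express the elements $\sigma(\pi)^i$, for $0\le i<e$, in the basis $\{\pi^i\}$ of $\oo_F\{w\}$ over $W\{w\}$. The resulting matrix has constant term $1$, because $\sigma(\pi)(0)=\pi$. It is therefore invertible over $W\{w\}$, and (\ref{eq:free}) becomes
\[
F\cS=\bigoplus_{0\le i<e}\sigma(\pi)^i\,\cS.
\]
This new basis is fixed by $\gk$.

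Write $P=\sum_i\sigma(\pi)^iP_i$ with $P_i\in M_r(\cS)$. Since $\cS$ is $\gk$-stable and this expression is unique, $g(P)=\rho(g)^{-1}P$ implies $g(P_i)=\rho(g)^{-1}P_i$. So the columns of the $P_i$ lie in $(\cB\otimes_{\qp}V)^{\gk}$. They span this vector space over $\sigma(K)$, because the columns of $P$ are a basis of it. Choose $r$ of them which form a basis. We obtain a matrix
\[
Q\in M_r(\cS)\cap P\cdot GL_r(\sigma(K))\subset M_r(\cS)\cap GL_r(F\cS).
\]
Applying the $\cS$-linear projection $F\cS\to\cS$ of (\ref{eq:free}) to the equation $QQ^{-1}=1$ shows that $Q\in GL_r(\cS)$. Thus $Q$ is a period matrix over $\cS$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
We achieve the two conditions of Proposition~\ref{prop:crit} one after the other.

Step~1: As noted above, $V|_F$ is $\B_{\dr}$-admissible. By Theorem~\ref{thm:berger}, it becomes $\B_{\st}$-admissible over a finite extension $E/F$. By Lemma~\ref{lem:krasner}, $E$ is the perfection of a finite extension $K'/K$ for some frame. The inclusion $\ok\subset\oo_{K'}$ induces a $G_{K'}$-equivariant map $\B_{\dr,\cp/K}\to\B_{\dr,\cp/K'}$, so $V|_{K'}$ is de Rham. Replacing $K$ by $K'$ with this frame, we may assume that (a) holds.

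Step~2: Choose a period matrix $P$ of $V$ over $\cB$, with connection matrices $A_j$. By Lemmas~\ref{lem:der} and~\ref{lem:conn}, $\partial_j\pi$ and $A_j$ are integral for all but finitely many $j$. Hence there is a finitely supported $\bm{m}\in\n^{\oplus J}$ such that
\begin{equation}\label{eq:m}
p^{m_j}A_j\in M_r(\ok),\qquad p^{m_j}\partial_j\pi\in\ok\qquad(j\in J).
\end{equation}
Let $L=K_{\bm{m}}$ with the frame $\{t_j^{p^{-m_j}}\}$, and mark the objects attached to $L$ with a prime. The field $L$ has uniformizer $\pi$ and perfection $F$, so (a) holds for $V|_L$. On $G_L$, we have $c_j=p^{m_j}c'_j$. Hence the substitution $w_j\mapsto p^{m_j}w'_j$ defines a $G_L$-equivariant homomorphism of $\B_{\dr}$-algebras $\lambda:\cB\to\cB'$, and
\[
\partial'_j\circ\lambda=p^{m_j}\,\lambda\circ\partial_j.
\]
For $a\in K$, the series $\lambda(\sigma(a))$ is $G_L$-invariant with constant term $a$, so it equals $\sigma'(a)$ by Lemma~\ref{lem:inv}. It follows that $\partial'_j\pi=p^{m_j}\partial_j\pi$, and that $\lambda(P)$ is a period matrix of $V|_L$ with connection matrices $p^{m_j}A_j$. By (\ref{eq:m}), condition (b) holds over $L$. Proposition~\ref{prop:crit}, applied to $V|_L$, completes the proof.
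\end{proof}

\section{An application}\label{sec:app}
The proof describes the extension that is needed beyond the one given by Berger's theorem. It also applies to crystalline representations. For finite $J$, part (ii) below is contained in \cite[Theorem~1.1]{Mor}.

\begin{cor}
Let $V$ be a de Rham representation of $\gk$, with $k_K$ arbitrary.
\begin{enumerate}
\item[(i)] If $V|_{K^{\pf}}$ is semi-stable (resp.\ crystalline), then so is $V|_{K_{\bm{m}}}$, for every $\bm{m}$ satisfying (\ref{eq:m}) and every Cohen subring.
\item[(ii)] If $V|_{K^{\pf}}$ is potentially crystalline, then so is $V$.
\end{enumerate}
\end{cor}
\begin{proof}
The semi-stable case of (i) is Step~2. For the crystalline assertions, omit $x$ and $\mathrm{x}$ throughout. That is, replace $\B_{\st}$, $\cS$ and $\B_{\st,\cp/K_0}$ by $\B_{\cris}$, $\cA[1/p,1/t]$ and $\B_{\cris,\cp/K_0}$ in (\ref{eq:free}), Lemma~\ref{lem:st} and Proposition~\ref{prop:crit}; the proofs are unchanged. In (ii), the hypothesis takes the place of Theorem~\ref{thm:berger} in Step~1.
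\end{proof}

\end{document}
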